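\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}

\title{From the highly compressible Euler equations to sticky particles -- rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the limit $\ep\to0$ in the one-dimensional Euler equations with pressure $\ep\rho^\gamma$. For Riemann data the limit is known to be the sticky particle solution of pressureless gas dynamics. For the isothermal gas, $\gamma=1$, we prove that this holds for all bounded data with finite mass and second moment, for all times, and with vacuum allowed. The Wasserstein distance between the densities is $O(\ep^{1/4})$, and the exponent in our estimate is optimal. For every $\gamma>1$ the corresponding statement is false, because a focusing gas may bounce. The largest possible defect is of order $\sqrt{\gamma-1}$ as $\gamma\to1$. For a range of exponents we also show that a vanishing viscosity $\nu\rho^\alpha$ restores the sticky limit when $\ep\ll\nu^{(\gamma-1)/\alpha}$.

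\section{Introduction}

A barotropic gas moving on the line at Mach number $\ep^{-1/2}$ is described by the system
\begin{equation}\label{euler}
\begin{cases}
\pt\rho_\ep+\px(\rho_\ep u_\ep)=0,\\
\pt(\rho_\ep u_\ep)+\px(\rho_\ep u_\ep^2)+\ep\,\px\rho_\ep^\gamma=0,\\
\rho_\ep(0,\cdot)=\rho_0,\qquad (\rho_\ep u_\ep)(0,\cdot)=\rho_0u_0 .
\end{cases}
\end{equation}
Here $\rho_\ep\ge0$ is the density, $u_\ep$ is the velocity and $\gamma\ge1$. When $\gamma=1$ the gas is isothermal and $\ep$ is its temperature. Setting $\ep=0$ gives the pressureless system
\begin{equation}\label{dust}
\pt\tr+\px(\tr\tu)=0,\qquad \pt(\tr\tu)+\px(\tr\tu^2)=0 .
\end{equation}
Its solutions form Dirac masses in finite time. The equations do not say what happens when masses collide, and weak solutions are not unique even if all convex entropy inequalities are imposed \cite{Bou}. The usual choice, which goes back to Ya. B. Zel'dovich \cite{Ze}, is that colliding particles stick together. This {\it sticky particle solution} was constructed for general data by W. E, Yu. Rykov and Ya. Sinai \cite{ERS} and by Y. Brenier and E. Grenier \cite{BG}. For its uniqueness and stability see \cite{BJ,HW1,NS}.

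\medskip

The vanishing pressure problem asks whether the entropy solutions of \eqref{euler} select the sticky particle solution as $\ep\to0$. For Riemann data this was proved by J. Li \cite{Li} when $\gamma=1$, and by G.-Q. Chen and H. Liu \cite{CL} when $\gamma>1$. These proofs, like their many extensions to other systems, use explicit formulas for the waves. We know of no earlier result for general data beyond the time at which mass concentrates. There are two obstacles. The $L^\infty$ and $BV$ bounds behind the existence theory degenerate as $\ep\to0$. Moreover, passing to the limit in the entropy inequalities would not identify the solution.

More is known in the presence of viscosity. L. Boudin \cite{Bo} studied the inviscid limit of a viscous gas without any pressure. At fixed viscosity, J. Ni and Z. Zhang \cite{NZ} recently justified the high Mach number limit in critical Besov spaces. B. Haspot and E. Zatorska \cite{HZ} considered weak solutions with viscosity $\rho^\alpha$ and prepared data, and obtained a rate of convergence to the porous medium equation.

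In this paper we decide for which $\gamma$ the sticky limit holds for all bounded data. It holds for $\gamma=1$, with a rate, and it fails for every $\gamma>1$.

\medskip

Our approach has a parallel in \cite{HZ}. There the rate is obtained without passing to the limit in the momentum equation. One uses the {\it effective velocity} $u+\rho^{\alpha-2}\px\rho$ of D. Bresch and B. Desjardins \cite{BD}, which only the pressure can change along trajectories. If it vanishes initially, its entropy bounds it by the square root of the internal energy. Duality then turns this into an estimate of the density in a negative norm.

We work with an effective velocity that needs no viscosity. For a target point $(T,z)$ let
\begin{equation}\label{effective}
v=u-\frac{z-x}{T-t},\qquad B=(T-t)v=x+(T-t)u-z .
\end{equation}
Thus $B$ is the distance by which a freely moving particle would miss the target. Again only the pressure changes it. For general data $B$ is not small, and the main step is a way to localise its entropy. We test the entropy inequality with a function of the primitive of $\rho B$, supported where this primitive lies below its initial minimum. That set is empty at $t=0$, which plays a role similar to the preparation of the data in \cite{HZ}. The kinetic part of the flux through its boundary has a good sign, so that only the internal energy remains as an error. The outcome is a bound for the second primitive of $\rho_\ep-\tr$ at $(T,z)$. The argument uses no compactness and no information on the shocks.

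Several ingredients are classical. The entropy inequality for $B$ is a local form of the virial identity of gas dynamics, see \cite{Ch}. Testing one conservation law with the primitive of another is the device behind the div-curl lemma \cite{Ta}. Convex potentials of the mass-momentum tensor appear in \cite{Se}. Our examples are affine flows, which have a long history, see \cite{Si}. In the viscous case we use the maximum principle for the stress due to P. Constantin, T. Drivas, H. Nguyen and F. Pasqualotto \cite{CDNP}.

\medskip

Section \ref{Sec:2} contains the definition of solutions and the statements. Section \ref{Sec:3} collects what we need about \eqref{euler} and about sticky particles. The proofs are in Section \ref{Sec:4}. In Section \ref{Sec:5} we discuss other pressure laws and what remains open for $\gamma>1$.

\medskip

{\bf Notation:} We write $C$ for constants that need not be the same at each occurrence, $r_+=\max\{r,0\}$ and $\log_-r=(-\log r)_+$. The quantile function of a probability measure $\mu$ on $\R$ is $X_\mu(w)=\inf\{x:\mu((-\infty,x])>w\}$, $0<w<1$. It maps the Lebesgue measure on $(0,1)$ to $\mu$. The Wasserstein distance is $W_2(\mu,\mu')=\|X_\mu-X_{\mu'}\|_{L^2(0,1)}$.

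\section{Main results}\label{Sec:2}

The specific internal energy $e_\ep$ and the Riemann invariants $u\pm h_\ep(\rho)$ of \eqref{euler} are given by
\begin{equation}\label{eh}
\begin{aligned}
&e_\ep(\rho)=\ep\log\rho, && h_\ep(\rho)=\sqrt\ep\,\log\rho &&\text{if }\gamma=1,\\
&e_\ep(\rho)=\frac{\ep\rho^{\gamma-1}}{\gamma-1}, && h_\ep(\rho)=\frac{2\sqrt{\gamma\ep}}{\gamma-1}\,\rho^{\frac{\gamma-1}2} &&\text{if }\gamma>1 .
\end{aligned}
\end{equation}
We normalise the mass and assume that, for some $A>0$,
\begin{equation}\label{data}
\begin{gathered}
\rho_0\ge0,\qquad\int_\R\rho_0\dd x=1,\qquad\int_\R x^2\rho_0\dd x<\infty,\\
|u_0|+h_\ep(\rho_0)\le A\quad\text{a.e. on }\{\rho_0>0\}.
\end{gathered}
\end{equation}
If $\rho_0$ and $u_0$ are bounded, the last condition holds for all $\ep\le1$ with one constant $A$, and for small $\ep$ with any $A>\|u_0\|_{L^\infty}$.

\begin{definition}\label{Def}
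A pair of measurable functions $\rho\ge0$ and $u$ on $(0,\infty)\times\R$ is an entropy solution of \eqref{euler} if the following conditions hold.
\begin{itemize}
\item It stays in the invariant region of the data:
\begin{equation}\label{region}
|u|+h_\ep(\rho)\le A\quad\text{a.e. on }\{\rho>0\}.
\end{equation}
\item Both equations in \eqref{euler}, with their initial conditions, hold against test functions in $C_c^\infty([0,\infty)\times\R)$.
\item The energy $E=\frac12\rho u^2+\rho e_\ep(\rho)$ satisfies, for every nonnegative test function $\psi$ of this class,
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_\R\big(E\,\pt\psi+(E+\ep\rho^\gamma)u\,\px\psi\big)\dd x\dd t+\int_\R E_0\,\psi(0,\cdot)\dd x\ge0,
\end{equation}
where $E_0$ is the energy of the data.
\end{itemize}
\end{definition}

All densities and fluxes are set to zero in the vacuum, and they are bounded by \eqref{region}. We always take the representative of $\rho$ that is weakly continuous in time. Entropy solutions exist globally (Theorem \ref{existence}). They are not known to be unique, and our estimates apply to each of them. By $(\tr,\tu)$ we denote the sticky particle solution with the same data (Theorem \ref{sticky}).

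Our first result concerns the isothermal gas.

\begin{theorem}\label{Th:1}
Let $\gamma=1$ and $0<\ep\le1$.

\noindent 1. Assume \eqref{data} with $A\ge1$ and $\int_\R x^2\rho_0\dd x\le A^2$. Every entropy solution of \eqref{euler} satisfies
\begin{equation}\label{rate}
W_2\big(\rho_\ep(t),\tr(t)\big)\le C\,t\,\big(A\sqrt\ep+\ep\log(2+t)\big)^{\frac12}\qquad\text{for all }t\ge0,
\end{equation}
where $C$ is an absolute constant.

\noindent 2. If in addition $\rho_0$ and $u_0$ are bounded and independent of $\ep$, then
$$(\rho_\ep,\ \rho_\ep u_\ep,\ \rho_\ep u_\ep^2)\to(\tr,\ \tr\tu,\ \tr\tu^2)\quad\text{in }{\mathcal D}'((0,\infty)\times\R)\quad\text{as }\ep\to0 .$$

\noindent 3. For each $\ep$ there are data as in part 1 with $A=1$, and an entropy solution, such that $W_2(\rho_\ep(4),\tr(4))\ge\ep^{1/4}$.
\end{theorem}

\begin{remark}
The data need not be small, continuous or of bounded variation. The limit may contain infinitely many Dirac masses, and \eqref{rate} holds through all their collisions. By Chebyshev's inequality, if $\tr(t)$ has an atom of mass $m$ at $z$, then
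$$\int_{z-r}^{z+r}\rho_\ep(t,x)\dd x\ge m-C(A,t)\frac{\sqrt\ep}{r^2}\qquad\text{for all }r>0 .$$
\end{remark}

\begin{remark}\label{gauss}
The data in part 3 depend on $\ep$, and particular fixed data may converge faster. The same example shows that in part 2 the boundedness of $u_0$ cannot be replaced by finiteness of the energy.
\end{remark}

For a polytropic gas the answer is different.

\begin{theorem}\label{Th:2}
Let $\gamma>1$ and assume \eqref{data}.

\noindent 1. Every entropy solution of \eqref{euler} satisfies, for all $t>0$,
\begin{equation}\label{poly}
W_2\big(\rho_\ep(t),\tr(t)\big)\le2t\,\Big(\max\Big\{1,\frac2{\gamma-1}\Big\}\,\ep\,\|\rho_\ep\|_{L^\infty((0,t)\times\R)}^{\gamma-1}\Big)^{\frac12}.
\end{equation}
In particular, for $1<\gamma\le3$,
\begin{equation}\label{defect}
W_2\big(\rho_\ep(t),\tr(t)\big)\le A\,t\,\sqrt{\frac{2(\gamma-1)}{\gamma}} .
\end{equation}

\noindent 2. Let $\rho_0=c\,(1-x^2)_+^{1/(\gamma-1)}$, with $c$ chosen so that the mass is one, and let $u_0=-x$ on $[-1,1]$. For each $\ep$ the entropy solution is unique, and
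\begin{equation}\label{bounce}
\lim_{\ep\to0}W_2\big(\rho_\ep(t),\tr(t)\big)=(t-1)_+\sqrt{\frac{\gamma-1}{3\gamma-1}} .
\end{equation}
\end{theorem}

\begin{remark}
For $1<\gamma\le3$ and large $t$, the upper bound \eqref{defect} and the example \eqref{bounce} differ by a factor less than $\sqrt6$. By \eqref{poly}, the sticky limit can fail only if the density reaches the order $\ep^{-1/(\gamma-1)}$, the largest that \eqref{region} allows.
\end{remark}

Viscosity can prevent such a compression. Consider a gas occupying an interval $(x_-(t),x_+(t))$ with stress-free ends:
\begin{equation}\label{ns}
\begin{cases}
\pt\rho+\px(\rho u)=0,\\
\pt(\rho u)+\px(\rho u^2+p)=0,\qquad p=\ep\rho^\gamma-\nu\rho^\alpha\px u,\\
\dot x_\pm=u(t,x_\pm),\qquad p(t,x_\pm)=0 .
\end{cases}
\end{equation}
We call a solution classical if $\rho$ and $u$ are smooth in the open space-time domain and $C^1$ on its closure, where $\rho>0$. We extend $\rho$ and $p$ by zero.

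\begin{theorem}\label{Th:3}
Let $\alpha>\frac13$, $1<\gamma\le\alpha+1$ and $\ep,\nu\in(0,1]$. Let $(\rho,u)$ be a classical solution of \eqref{ns} on $[0,T]$, of mass one, with
$$\|\rho_0\|_{L^\infty}+\int\rho_0(x^2+u_0^2)\dd x\le L .$$
Put $\beta=\max_x\,(-p(0,x))_+$ and assume that
$$\delta:=\ep\,\nu^{-\frac{\gamma-1}{\alpha}}+\nu^{\frac1{2\max\{1,\alpha\}}}+\beta\le1 .$$
Then, for $0\le t\le T$ and $\psi\in C_c^2(\R)$,
\begin{equation}\label{nsrate}
\big|\langle\rho(t)-\tr(t),\psi\rangle\big|\le C(\alpha,\gamma,L,T)\,\delta^{\frac13}\int_\R(1+|x|)|\psi''|\dd x .
\end{equation}
\end{theorem}

\begin{remark}
The initial tension satisfies $\beta\le\nu L^\alpha\max(\px u_0)_+$. If it tends to zero, the limit is sticky whenever $\nu\to0$ and $\ep\ll\nu^{(\gamma-1)/\alpha}$. For the shallow water system, $\alpha=1$ and $\gamma=2$, the condition reads $\ep\ll\nu$. The theorem takes the solution as given; for the global solvability of \eqref{ns} when $\alpha<1$ see \cite{JXZ}. We do not claim that the rate in \eqref{nsrate} is optimal.
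\end{remark}

\section{Overview of known results}\label{Sec:3}

\subsection{Entropy solutions to system (\ref{euler})}

\begin{theorem}[Existence]\label{existence}
Let $\gamma\ge1$, $\ep>0$ and assume \eqref{data}. Then \eqref{euler} has an entropy solution in the sense of Definition \ref{Def}.
\end{theorem}

Rescaling $t$ and $u$ reduces this to a fixed value of $\ep$. The case $\gamma>1$ results from the works of R. DiPerna \cite{Di}, X. Ding, G.-Q. Chen and P. Luo \cite{DCL}, and P.-L. Lions and B. Perthame with E. Tadmor \cite{LPT} and with P. Souganidis \cite{LPS}. The case $\gamma=1$ with vacuum is due to F. Huang and Z. Wang \cite{HW2}, see also \cite{LS}. The solutions can be obtained as a.e.\ limits of the approximation by artificial viscosity. In this approximation the regions \eqref{region} are invariant \cite{CCS} and the convex entropy $E$ is dissipated. This is why the limits satisfy \eqref{region} and \eqref{energy}.

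We also need elementary bounds on moments. We give the proof because for $\gamma=1$ the velocity may be unbounded near the vacuum.

\begin{lemma}\label{moments}
Let $(\rho,u)$ be an entropy solution with data \eqref{data}. Then $\rho(t)$ has mass one, and for every $T>0$
\begin{equation}\label{mom1}
x^2\rho\in L^\infty(0,T;L^1),\qquad\rho\,(1+|u|+|e_\ep(\rho)|)^3\in L^\infty(0,T;L^1\cap L^\infty).
\end{equation}
Under the hypotheses of Theorem \ref{Th:1}, part 1, there is an absolute constant $C$ such that
\begin{equation}\label{mom2}
\|\log_-\rho(t)\|_{L^2(\rho(t)\dd x)}\le C\big(A+\log(2+t)\big).
\end{equation}
\end{lemma}

\noindent{\it Proof.} In this paragraph constants may depend on $\ep$, $\gamma$ and $A$. By \eqref{region} the density is bounded. For $\gamma>1$ so is the velocity, while for $\gamma=1$
\begin{equation}\label{ulog}
|u|\le A+\sqrt\ep\,\log_-\rho .
\end{equation}
Distinguishing the sets where $\rho\ge\exp(-|x|)$ and where $\rho<\exp(-|x|)$, we get in both cases
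$$\rho|u|\le C(1+|x|)\rho+C\exp(-|x|/2).$$
For $R\ge1$ the integrable weight $\zeta_R=(1+x^2)(1+x^2/R^2)^{-2}$ satisfies $(1+|x|)|\zeta_R'|\le C\zeta_R$. Test the continuity equation with it, apply Gronwall's lemma and let $R\to\infty$. This shows that
$$\Sigma(t)=\Big(\int_\R(1+x^2)\rho\dd x\Big)^{1/2}$$
is locally bounded. Conservation of mass follows, and so does \eqref{mom1} for $\gamma>1$. For $\gamma=1$ the second function in \eqref{mom1} is at most $C\sqrt\rho$, and $\int\sqrt\rho\dd x\le2\Sigma$ by the Cauchy--Schwarz inequality.

From now on $\gamma=1$ and constants are absolute. We have $\log_-\rho\le2\log(3+\rho^{-1/2})$, and $r\mapsto\log^2(3+r)$ is concave on $[0,\infty)$. Jensen's inequality for the measure $\rho\dd x$ gives
$$\|\log_-\rho\|_{L^2(\rho\dd x)}\le2\log\Big(3+\int_\R\sqrt\rho\dd x\Big)\le2\log(3+2\Sigma).$$
Since $(\Sigma^2)'=2\int x\rho u\dd x$, it follows from \eqref{ulog} that $\Sigma'\le A+2\log(3+2\Sigma)\le CA\sqrt\Sigma$. Also $\Sigma(0)\le2A$. Hence $\Sigma\le CA^2(1+t)^2$, which proves \eqref{mom2}. $\Box$

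\subsection{Sticky particles}

We use the formulation of L. Natile and G. Savar\'e \cite{NS}.

\begin{theorem}\label{sticky}
Let $\rho_0$ be a probability measure with finite second moment and quantile function $X_0$, and let $u_0\in L^2(\rho_0)$. Set
$$F_t(w)=\int_0^w\big(X_0+t\,u_0(X_0)\big)\dd w',\qquad0\le w\le1 .$$
Let $\tilde X(t)$ be the derivative of the convex envelope of $F_t$. Equivalently, $\tilde X(t)$ is the projection of $X_0+t\,u_0(X_0)$ onto the cone of nondecreasing functions in $L^2(0,1)$. Let $\tr(t)$ be the measure with quantile function $\tilde X(t)$.

Then there is a velocity $\tu$, with $\|\tu(t)\|_{L^2(\tr(t))}\le\|u_0\|_{L^2(\rho_0)}$, such that $(\tr,\tu)$ solves \eqref{dust} in the sense of distributions. If $\rho_0$ consists of finitely many atoms, these move freely and merge at collisions, conserving mass and momentum.
\end{theorem}

For a probability measure $\mu$ with finite second moment, the second primitive
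$$\phi_\mu(z)=\int_\R(z-x)_+\dd\mu(x)$$
is the Legendre transform of $w\mapsto\int_0^wX_\mu$. A function and its convex envelope have the same Legendre transform. Hence, when $\rho_0$ is a density, $\tilde\phi(t,\cdot):=\phi_{\tr(t)}$ is given by
\begin{equation}\label{variational}
\tilde\phi(t,z)=\max_{0\le w\le1}\big(zw-F_t(w)\big)=\sup_{x\in\R}\int_{-\infty}^x\big(z-y-t\,u_0(y)\big)\rho_0(y)\dd y .
\end{equation}
This is the variational principle of \cite{ERS}. The envelope agrees with $F_t$ at $w=0$ and $w=1$, so
\begin{equation}\label{mean}
\int_\R x\dd\tr(t)=\int_\R(x+t\,u_0)\rho_0\dd x .
\end{equation}

The next lemma converts a bound on second primitives into a bound on $W_2$.

\begin{lemma}\label{order}
Let $\mu$ and $\tilde\mu$ be probability measures with finite second moments and equal means. If $\phi_\mu\ge\phi_{\tilde\mu}$, then
$$W_2^2(\mu,\tilde\mu)\le2\int_\R(\phi_\mu-\phi_{\tilde\mu})\dd z .$$
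\end{lemma}

\noindent{\it Proof.} The hypotheses say that $\tilde\mu$ precedes $\mu$ in the convex order. By Strassen's theorem \cite{St} there are random variables $\xi$, $\tilde\xi$ with laws $\mu$, $\tilde\mu$ such that ${\mathbb E}(\xi\,|\,\tilde\xi)=\tilde\xi$. Thus $W_2^2\le{\mathbb E}(\xi-\tilde\xi)^2={\mathbb E}\xi^2-{\mathbb E}\tilde\xi^2$. It remains to integrate
$$\frac{x^2}2=\int_{-\infty}^0(z-x)_+\dd z+\int_0^\infty\big((z-x)_++x-z\big)\dd z$$
against $\mu-\tilde\mu$. $\Box$

\section{Proof of main results}\label{Sec:4}

All the upper bounds follow from one inequality, which we prove first. It does not depend on the constitutive law.

\subsection*{The localised entropy inequality}

Fix $T>0$ and data as in Theorem \ref{sticky}, with $\rho_0$ a density. By a {\it flow} we mean functions $\rho\ge0$, $u$, $p$, $e$ on $(0,T)\times\R$ such that $u=p=0$ where $\rho=0$,
\begin{equation}\label{int}
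\begin{gathered}
x^2\rho\in L^\infty(0,T;L^1),\\
\rho(1+|u|^3),\ \ (|p|+\rho|e|)(1+|u|)\in L^\infty(0,T;L^1\cap L^\infty),
\end{gathered}
\end{equation}
and, with $E=\frac12\rho u^2+\rho e$,
\begin{equation}\label{flow}
\begin{gathered}
\pt\rho+\px(\rho u)=0,\qquad\pt(\rho u)+\px(\rho u^2+p)=0,\\
\pt E+\px\big((E+p)u\big)\le0
\end{gathered}
\end{equation}
in the sense of distributions. The two equations are to hold with initial values $\rho_0$ and $\rho_0u_0$. We assume that, for some constants $\beta\ge0$ and $\bar e$,
\begin{equation}\label{sign}
p\ge-\beta,\qquad e\le\bar e\qquad\text{a.e. on }\{\rho>0\}.
\end{equation}
By Lemma \ref{moments}, an entropy solution of \eqref{euler} is a flow with $\beta=0$. The case $\beta>0$ is needed only for Theorem \ref{Th:3}.

Introduce the primitives
$$M=\int_{-\infty}^x\rho\dd y,\qquad N=\int_{-\infty}^x\rho u\dd y,\qquad\phi=\int_{-\infty}^x(x-y)\rho\dd y .$$
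Thanks to \eqref{int} we may integrate the two conservation laws from $-\infty$. We find
\begin{equation}\label{hessian}
\px\phi=M,\qquad\pt\phi=-N,\qquad
\nabla^2_{t,x}\phi=\begin{pmatrix}\rho u^2+p&-\rho u\\-\rho u&\rho\end{pmatrix}.
\end{equation}
So $M$ and $N$ are Lipschitz continuous on $[0,T]\times\R$, and $\rho(t)=\px M(t)$ is defined for every $t$. It is a probability density, with the same mean as $\tr(t)$ by \eqref{mean}. We denote its quantile function by $X(t,\cdot)$ and note that $M(t,X(t,w))=w$.

The quantity to be estimated is
$$D(z)=\phi(T,z)-\tilde\phi(T,z).$$
Fix $z\in\R$, write $s=T-t$ and $B=x+su-z$ as in \eqref{effective}, and define
\begin{equation}\label{Y}
\begin{aligned}
Y(t,x)&=-\int_{-\infty}^x\rho B\dd y-\tilde\phi(T,z)-\frac{\beta s^2}2\\
&=\phi+s\,\pt\phi+(z-x)\px\phi-\tilde\phi(T,z)-\frac{\beta s^2}2 .
\end{aligned}
\end{equation}
This function is locally Lipschitz on $[0,T]\times\R$, and \eqref{hessian} gives
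\begin{equation}\label{dY}
\px Y=-\rho B,\qquad\pt Y+u\,\px Y=s(p+\beta)\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{geometry}
The function $Y$ has the following properties.
\begin{itemize}
\item[(a)] $Y(0,\cdot)\le0$, $\ Y\le D(z)$ everywhere, and $D(z)\ge-\beta T^2/2$.
\item[(b)] $Y(t,X(t,w))\le Y(T,X(T,w))$ for $0\le t\le T$ and $0<w<1$.
\item[(c)] For every $\theta\ge0$,
$$\int_{\{Y(T,\cdot)>0\}}\rho(T,x)\,|x-z|\,Y(T,x)^\theta\dd x=\frac2{1+\theta}\,D(z)_+^{1+\theta}.$$
\end{itemize}
\end{lemma}

\noindent{\it Proof.} By \eqref{hessian} and \eqref{sign}, $\phi+\beta t^2/2$ is convex in $(t,x)$. It lies above its tangent planes, so for all $x,x'\in\R$
$$\phi(t,x)+s\,\pt\phi(t,x)+(x'-x)M(t,x)-\frac{\beta s^2}2\le\phi(T,x').$$
In terms of $Y$ this reads
\begin{equation}\label{tangent}
Y(t,x)\le\phi(T,x')+(z-x')M(t,x)-\tilde\phi(T,z).
\end{equation}
The choice $x'=z$ gives $Y\le D(z)$. By \eqref{variational} we have $\sup_xY(0,x)=-\beta T^2/2$, and (a) follows. If $M(T,x')=M(t,x)$, the right-hand side of \eqref{tangent} equals $Y(T,x')$. This proves (b).

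Finally, $\px Y(T,x)=(z-x)\rho(T,x)$. So $Y(T,\cdot)$ is nondecreasing to the left of $z$, nonincreasing to the right of $z$, and equal to $D(z)$ at $z$. Its limits at $-\infty$ and $+\infty$ are
$$-\tilde\phi(T,z)\qquad\text{and}\qquad\int_\R(z-y-Tu_0)\rho_0\dd y-\tilde\phi(T,z).$$
Both are nonpositive by \eqref{variational}. The integrand in (c) is $|\px Y|\,Y^\theta$, and we integrate it on each side of $z$. $\Box$

\begin{lemma}\label{key}
Let $G$ be Lipschitz continuous, piecewise $C^1$, nondecreasing, and zero on $(-\infty,0]$. Then
\begin{equation}\label{main}
\begin{aligned}
&\frac12\int_\R\rho(T,x)(x-z)^2\,G(Y(T,x))\dd x\\
&\qquad\le\int_0^T\!\!\int_\R s\Big[\big(p+2\rho(\bar e-e)\big)G(Y)+\beta\rho B^2G'(Y)\Big]\dd x\dd t .
\end{aligned}
\end{equation}
\end{lemma}

\noindent{\it Proof.} The entropy associated with $B$, and its flux, are
$$\eta=\frac12\rho B^2-s^2\rho(\bar e-e),\qquad q=\eta u+s\,pB .$$
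Observe that
$$\eta=\Big(\frac{(x-z)^2}2-s^2\bar e\Big)\rho+s(x-z)\,\rho u+s^2E,$$
and that $q$ is the same combination of the three fluxes in \eqref{flow}. The coefficients are smooth and the last one is nonnegative. Therefore
\begin{equation}\label{virial}
\pt\eta+\px q\le2s\bar e\rho+s(\rho u^2+p)-2sE=s\big(p+2\rho(\bar e-e)\big).
\end{equation}
On the other hand, \eqref{dY} and \eqref{sign} give, almost everywhere,
\begin{equation}\label{good}
\begin{aligned}
\eta\,\pt Y+q\,\px Y&=s(p+\beta)\eta-s\,p\,\rho B^2\\
&=-s(p+\beta)\rho\Big(\frac{B^2}2+s^2(\bar e-e)\Big)+s\beta\rho B^2\ \le\ s\beta\rho B^2 .
\end{aligned}
\end{equation}

We test \eqref{virial} with $G(Y)\chi(x/R)\vartheta(t)$. Here $\chi\ge0$ is a smooth cut-off equal to one near the origin, and $\vartheta\ge0$ is Lipschitz and vanishes near $T$. This test function is nonnegative, Lipschitz and compactly supported, and it vanishes at $t=0$ by Lemma \ref{geometry}(a). Since $\eta$ and $q$ are locally bounded, it is admissible and no initial term appears. The terms in which a derivative falls on $G(Y)$ are bounded by \eqref{good}.

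By \eqref{int}, both $\eta$ and $q/(1+|x|)$ are integrable. Moreover $0\le G(Y)\le G(D(z))$. So the term containing $\chi'$ disappears as $R\to\infty$. Letting $\vartheta$ tend to the indicator function of $[0,t_1]$, we obtain for a.e.\ $t_1<T$
$$\int_\R\big(\eta\,G(Y)\big)(t_1,x)\dd x\le\int_0^{t_1}\!\!\int_\R s\Big[\big(p+2\rho(\bar e-e)\big)G(Y)+\beta\rho B^2G'(Y)\Big]\dd x\dd t .$$
Now let $t_1\to T$. By \eqref{int}, $\|\eta-\frac12\rho(x-z)^2\|_{L^1(\R)}\le Cs$. Also $\rho(t_1)\to\rho(T)$ weakly-$*$ in $L^\infty$, and $G(Y)$ is continuous and nonnegative. Hence the lower limit of the left-hand side is at least the left-hand side of \eqref{main}. $\Box$

\medskip

We now integrate over the target point $z$.

\begin{proposition}\label{W2}
Consider a flow satisfying \eqref{sign} with $\beta=0$. On $\{\rho>0\}$ put
$$k=\frac p\rho+2(\bar e-e)\ge0 .$$
If $\kappa>0$ and $T^2\|k(t)\|_{L^{3/2}(\rho(t)\dd x)}\le\kappa^2$ for a.e.\ $t\in(0,T)$, then
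$$W_2\big(\rho(T),\tr(T)\big)\le2\kappa .$$
\end{proposition}

\noindent{\it Proof.} Define
$$K(w)=2\int_0^T(T-t)\,k(t,X(t,w))\dd t,\qquad0<w<1 .$$
This function does not depend on $z$. By Minkowski's inequality, $\|K\|_{L^{3/2}(0,1)}\le\kappa^2$.

For given $z$ let $J_z=\{w:Y(T,X(T,w))>0\}$ and $r(w)=|X(T,w)-z|$. In \eqref{main} we let $G$ increase to the indicator function of $(0,\infty)$ and substitute $x=X(t,w)$. By Lemma \ref{geometry}(b), only points $w\in J_z$ contribute to the right-hand side. Hence
$$\int_{J_z}r^2\dd w\le\int_{J_z}K\dd w .$$
By Lemma \ref{geometry}(a) and (c), $D(z)\ge0$ and $2D(z)=\int_{J_z}r\dd w$. Using $r\le\frac\kappa2+\frac{r^2}{2\kappa}$, we obtain
$$2D(z)\le\int_{J_z}\Big(r+\frac{K-r^2}\kappa\Big)\dd w\le\frac1{2\kappa}\int_0^1\Big(\kappa^2+2K(w)-\big(X(T,w)-z\big)^2\Big)_+\dd w .$$
Since $\int_\R(b-y^2)_+\dd y=\frac43b^{3/2}$ for $b\ge0$, integration in $z$ gives
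$$2\int_\R D(z)\dd z\le\frac2{3\kappa}\,\|\kappa^2+2K\|_{L^{3/2}(0,1)}^{3/2}\le\frac2{3\kappa}(3\kappa^2)^{3/2}\le4\kappa^2 .$$
Lemma \ref{order} completes the proof. $\Box$

\subsection*{Proof of Theorem \ref{Th:1}}

{\it Part 1.} For the isothermal gas $e_\ep=\sqrt\ep\,h_\ep$. So \eqref{region} makes the internal energy uniformly small from above, however large the density is, and we may take $\bar e=A\sqrt\ep$. Then
$$k\le\ep+2A\sqrt\ep+2\ep\log_-\rho_\ep .$$
By \eqref{mom2}, for a.e.\ $t<T$,
$$\|k(t)\|_{L^{3/2}(\rho_\ep\dd x)}\le\|k(t)\|_{L^2(\rho_\ep\dd x)}\le C\big(A\sqrt\ep+\ep\log(2+T)\big).$$
Proposition \ref{W2} gives \eqref{rate} at the arbitrary time $T$.

\medskip

\noindent{\it Part 2.} The convergence of $\rho_\ep$ follows from part 1. By \eqref{ulog} and \eqref{mom2}, $\rho_\ep u_\ep$ and $\rho_\ep u_\ep^2$ are bounded in $L^1((0,T)\times\R)$. Let the finite measures $m$ and $f$ be their limits along a subsequence. As $\ep\rho_\ep\to0$, we have
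$$\pt\tr+\px m=0,\qquad\pt m+\px f=0 .$$
Comparison with \eqref{dust} gives $\px(m-\tr\tu)=0$. A finite measure on $(0,T)\times\R$ that is invariant under translations in $x$ is zero, so $m=\tr\tu$. The same argument then gives $f=\tr\tu^2$. The limits do not depend on the subsequence.

\medskip

\noindent{\it Part 3.} Let $\rho_0$ be the centred Gaussian density of variance $\sigma^2$, and let $u_0=-x$. For $t\ge1$ the function $F_t$ of Theorem \ref{sticky} is concave and vanishes at both ends. So $\tr(t)$ is the Dirac mass at the origin. The affine flow
\begin{equation}\label{affine}
\rho(t,x)=\frac1{a(t)}\,\rho_0\Big(\frac x{a(t)}\Big),\qquad u(t,x)=\frac{\dot a(t)}{a(t)}\,x,\qquad a(0)=1,\quad\dot a(0)=-1,
\end{equation}
solves \eqref{euler} if $\ddot a=\lambda/a$ with $\lambda=\ep/\sigma^2$. The first integral $\dot a^2=1+2\lambda\log a$ keeps $a$ away from zero. Thus the solution is global and smooth, and it conserves energy. At every time,
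$$\max_x\big(|u|+h_\ep(\rho)\big)=\frac{\sigma^2\dot a^2}{2\sqrt\ep}-\sqrt\ep\,\log\big(\sqrt{2\pi}\,\sigma a\big)=\frac{\sigma^2}{2\sqrt\ep}-\sqrt\ep\,\log\big(\sqrt{2\pi}\,\sigma\big).$$
It is therefore an entropy solution. The speed $|\dot a|$ decreases from $1$ to $0$ in the time
$$t_*=\int_0^1\frac1\lambda\exp\Big(-\frac{1-y^2}{2\lambda}\Big)\dd y\le\int_0^1\frac1\lambda\exp\Big(-\frac{1-y}{2\lambda}\Big)\dd y\le2 .$$
The function $a$ is symmetric about $t_*$ and increases after $t_*$. Hence $a(4)\ge a(2t_*)=1$, and
$$W_2\big(\rho(4),\tr(4)\big)=a(4)\,\sigma\ge\sigma .$$
For $\sigma=\ep^{1/4}$ the maximum above is at most $\frac12+\frac14\sqrt\ep\log\frac1\ep\le1$, which proves part 3. The choice $\sigma=1$ justifies Remark \ref{gauss}. $\Box$

\subsection*{Proof of Theorem \ref{Th:2}}

{\it Part 1.} Take $\bar e=e_\ep(\|\rho_\ep\|_{L^\infty((0,T)\times\R)})$. Since $0\le e\le\bar e$,
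$$k=(\gamma-1)e+2(\bar e-e)\le\max\{\gamma-1,2\}\,\bar e ,$$
and Proposition \ref{W2} gives \eqref{poly}. By \eqref{eh} we have $e_\ep=\frac{\gamma-1}{4\gamma}h_\ep^2$. So \eqref{region} yields $\bar e\le\frac{\gamma-1}{4\gamma}A^2$, and \eqref{defect} follows.

\medskip

\noindent{\it Part 2.} Put $\lambda=h_\ep(c)^2$, which tends to zero with $\ep$. The flow \eqref{affine} solves \eqref{euler} in $\{|x|<a(t)\}$ if
\begin{equation}\label{ode}
\ddot a=\frac{\gamma-1}2\,\lambda\,a^{-\gamma},\qquad\text{and then}\qquad\dot a^2+\lambda a^{1-\gamma}=1+\lambda .
\end{equation}
Again $a$ is global and positive. All densities and fluxes vanish continuously at $|x|=a(t)$, so we obtain a weak solution on $\R$ that conserves energy. With $y=x/a$,
$$\max_{|y|\le1}\big(|u|+h_\ep(\rho)\big)=\max_{|y|\le1}\Big(|\dot a||y|+\sqrt{\lambda a^{1-\gamma}}\sqrt{1-y^2}\Big)=\sqrt{1+\lambda}$$
is constant in time. Hence the affine flow is an entropy solution.

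To see that it is the only one, we use the relative energy method \cite{Da}. Set $g=\dot a/a$ and $\omega=\ddot a/a$, so that $\dot g=\omega-g^2$ and $\dot\omega=-(\gamma+1)g\omega$. The functional
$$\rho\mapsto\int_\R\Big(\rho e_\ep(\rho)+\frac\omega2x^2\rho\Big)\dd x$$
is strictly convex. At the affine density its first variation is $\frac\omega2\max\{a^2,x^2\}$, which is constant on the support and larger outside. So the affine density is its unique minimiser among probability densities. By scaling, the minimum equals $\Lambda a^{1-\gamma}$ with $\Lambda$ independent of time.

For any entropy solution $(\rho,u)$ with the given data, the quantities
$${\mathcal K}=\frac12\int_\R\rho(u-gx)^2\dd x,\qquad{\mathcal V}=\int_\R\Big(\rho e_\ep(\rho)+\frac\omega2x^2\rho\Big)\dd x-\Lambda a^{1-\gamma}$$
are therefore nonnegative, and they vanish for the data. Their sum is
$${\mathcal K}+{\mathcal V}=\int_\R E\dd x-g\int_\R x\rho u\dd x+\frac{g^2+\omega}2\int_\R x^2\rho\dd x-\Lambda a^{1-\gamma}.$$
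The first term does not exceed its initial value, by \eqref{energy}. For the others we use
$$\frac{\rm d}{{\rm d}t}\int_\R x^2\rho\dd x=2\int_\R x\rho u\dd x,\qquad\frac{\rm d}{{\rm d}t}\int_\R x\rho u\dd x=\int_\R\big(\rho u^2+(\gamma-1)\rho e_\ep(\rho)\big)\dd x .$$
For a.e.\ $t$ this gives
$$({\mathcal K}+{\mathcal V})(t)\le-\int_0^tg\,\big(2{\mathcal K}+(\gamma-1){\mathcal V}\big)\dd t' .$$
By Gronwall's lemma ${\mathcal K}={\mathcal V}=0$, which proves uniqueness.

It remains to let $\ep\to0$. By \eqref{ode} the functions $a$ are uniformly Lipschitz. Let $a_*\ge0$ be a locally uniform limit of a subsequence. On any interval where $a_*>0$, \eqref{ode} shows that $a_*$ is affine with slope $\pm1$. In particular $a_*=1-t$ on $[0,1]$. Furthermore,
$$(a^2)''=2\dot a^2+(\gamma-1)\lambda a^{1-\gamma}\ge\min\{2,\gamma-1\}.$$
So $a_*^2$ is strictly convex and vanishes only at $t=1$. Consequently $a_*=|1-t|$.

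The quantile functions of $\rho_\ep(t)$ and $\tr(t)$ are $a(t)X_0$ and $(1-t)_+X_0$. Since $\|X_0\|_{L^2}^2=\int x^2\rho_0\dd x=\frac{\gamma-1}{3\gamma-1}$, we obtain \eqref{bounce}. $\Box$

\subsection*{Proof of Theorem \ref{Th:3}}

Constants now depend on $\alpha$, $\gamma$, $L$ and an upper bound for $T$, so it is enough to treat $t=T$. The ends of the interval move with the gas and carry no stress. Hence the extension by zero is a flow with $e=e_\ep(\rho)\ge0$, and the energy balance gives
\begin{equation}\label{nsenergy}
\sup_{0\le t\le T}\int\rho(x^2+u^2)\dd x+\int_0^T\!\!\int\nu\rho^\alpha(\px u)^2\dd x\dd t\le C .
\end{equation}
We have to verify the two bounds in \eqref{sign}.

For the internal energy we use the effective velocity $u+\nu\rho^{\alpha-2}\px\rho$ of \cite{BD,HZ}, in an integrated form that goes back to \cite{KS}. Inside the gas the corresponding momentum has the primitive $N+\nu\rho^\alpha/\alpha$, and
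$$(\pt+u\px)\Big(N+\frac{\nu\rho^\alpha}\alpha\Big)=-p-\nu\rho^\alpha\px u=-\ep\rho^\gamma\le0 .$$
As $|N|\le C$ by \eqref{nsenergy}, we get $\nu\rho^\alpha\le C$. We may therefore take
$$\bar e=C\ep\,\nu^{-\frac{\gamma-1}\alpha}\le C\delta .$$

For the stress we argue as in \cite{CDNP}. From \eqref{ns},
$$(\pt+u\px)p-\nu\rho^\alpha\px\Big(\frac{\px p}\rho\Big)=\px u\,\Big((1+\alpha-\gamma)\ep\rho^\gamma-(1+\alpha)p\Big).$$
Where $p<0$ we have $\px u>0$, and the right-hand side is then positive because $\gamma\le\alpha+1$. So a negative minimum of $p$ can be attained only on the parabolic boundary. Since $p=0$ at the ends, $p\ge-\beta$.

Next we show that $p$ is small in $L^1$. If $\alpha\ge1$, the bound on the density gives $\nu\int\rho^\alpha\dd x\le C\nu^{1/\alpha}$. If $\frac13<\alpha<1$, H\"older's inequality and the bound on the second moment give $\nu\int\rho^\alpha\dd x\le C\nu$. In both cases \eqref{nsenergy} yields
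$$\int_0^T\!\!\int|p|\dd x\dd t\le(\gamma-1)\bar e\,T+C\Big(\int_0^T\!\!\int\nu\rho^\alpha\dd x\dd t\Big)^{\frac12}\le C\delta .$$

We apply Lemma \ref{key} with $G(r)=r_+$. On the right-hand side of \eqref{main},
$$G(Y)\le D(z)_+\le\int|x|\rho(T)\dd x+\int|x|\dd\tr(T)\le C,\qquad\int\rho B^2\dd x\le C(1+z^2).$$
On the left-hand side we use Lemma \ref{geometry}(c) with $\theta=\frac12$ and the Cauchy--Schwarz inequality. The result is
$$\frac{16}9D(z)_+^3\le\int_\R\rho(T,x)(x-z)^2\,Y(T,x)_+\dd x\le C\delta(1+z^2).$$
Together with $D\ge-\beta T^2/2$ this gives $|D(z)|\le C\delta^{1/3}(1+|z|)$. Since $D''=\rho(T)-\tr(T)$, estimate \eqref{nsrate} follows. $\Box$

\section{When does the gas bounce?}\label{Sec:5}

Proposition \ref{W2} says that a gas can leave the sticky dynamics only by storing internal energy and releasing it later. We close with three comments on when this can happen.

\medskip

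1. What matters is the growth of the pressure at large densities. Replace $\rho^\gamma$ by a convex $C^1$ law $P$ with $P(0)=0$ and $0<P'\le c_\infty^2$ on $(0,\infty)$. Assume that
$$e_\ep(\rho)=\ep\int_0^\rho\frac{P(r)}{r^2}\dd r,\qquad h_\ep(\rho)=\sqrt\ep\int_0^\rho\frac{\sqrt{P'(r)}}r\dd r$$
are finite. Since $P(r)/r\le P'(r)\le c_\infty\sqrt{P'(r)}$, we have $0\le e_\ep\le c_\infty\sqrt\ep\,h_\ep$. For solutions as in Definition \ref{Def}, Proposition \ref{W2} then gives
$$W_2\big(\rho_\ep(t),\tr(t)\big)\le2t\,\big(c_\infty^2\ep+2c_\infty A\sqrt\ep\big)^{\frac12}.$$
Such a law may coincide with $\rho^\gamma$ on any bounded range of densities.

\medskip

2. The results carry over to the hard congestion limit, in which the pressure is $\ep(\varrho/(1-\varrho))^\gamma$ and $\varrho<1$. For smooth solutions a limit of this kind was studied by R. Bianchini and C. Perrin \cite{BP}. Given a solution of \eqref{euler}, set $y=x+M(t,x)$ and $\varrho=\rho/(1+\rho)$. This change of variables is bi-Lipschitz, and
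$$\rho\,({\rm d}x-u\dd t)=\varrho\,({\rm d}y-u\dd t).$$
As in \cite{Wa}, it turns \eqref{flow} into the same relations for $\varrho$, and it can be reversed when $\sup\varrho<1$. It adds $w$ to each quantile function, so it does not change $W_2$.

The image of $\tilde X(t)$ is the projection of the free motion onto the functions with slope at least one. This is the solution, constructed in \cite{PW}, of the sticky block model of \cite{BBCR}. Theorem \ref{Th:1} therefore justifies that model for the pressure $\ep\varrho/(1-\varrho)$, with the rate $\ep^{1/4}$. Theorem \ref{Th:2} shows that it is not always the limit when $\gamma>1$.

\medskip

3. For $\gamma>1$ we have not characterised the data for which the limit of \eqref{euler} is sticky. In our counterexample a continuum of velocities meets at one point, and no shock forms. In the Riemann problem, by contrast, shocks dissipate the kinetic energy. The density then reaches only the order $\ep^{-1/\gamma}$ \cite{CL}, far below the threshold $\ep^{-1/(\gamma-1)}$ in \eqref{poly}. We expect the sticky limit whenever such focusing is absent, but we have not proved it. By \eqref{poly}, it would be enough to show that $\ep\|\rho_\ep\|_{L^\infty}^{\gamma-1}\to0$.

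\end{document}
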